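\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{facts}[theorem]{Standard facts}
\newtheorem*{question}{Question}
\newtheorem*{conventions}{Conventions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Dan}{\mathfrak{D}}
\DeclareMathOperator{\ML}{ML}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[An elementary characterization of $XY=P(Z)$]
{An elementary proof of the characterization\\ of the surfaces $XY=P(Z)$}
\author{Claude}
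\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Daigle, due to Bandman and
Makar-Limanov over $\mathbb C$:
{\it over a field of characteristic zero, every smooth affine surface whose
Makar-Limanov invariant and canonical sheaf are both trivial has an equation
$XY=P(Z)$.}
The proof compares two estimates for the leading coefficient of one polynomial.
It needs no completion of the surface and no reduction to the complex case.
Daigle's theorem on localizations of polynomial rings, and of more general
smooth algebras, follows in a few lines.
\end{abstract}
\maketitle

\section{Introduction}

We begin with the two notions that the paper relates.

\begin{definition}
A derivation $D$ of a domain $R$ of characteristic zero is
\textit{locally nilpotent} if every element of $R$ is killed by some power
of $D$. The \textit{Makar-Limanov invariant} $\ML(R)$ is the subring of
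elements killed by all locally nilpotent derivations of $R$.
\end{definition}

\begin{definition}
Following \cite{Dai}, we write $R\in\Dan(\bk)$ when $R$ is $\bk$-isomorphic to
$\bk[X,Y,Z]/(XY-P(Z))$ with $P\in\bk[Z]\setminus\bk$.
\end{definition}

Let $R$ be a smooth two-dimensional affine $\bk$-domain with $\ML(R)=\bk$.
For $\bk=\mathbb C$, Bandman and Makar-Limanov \cite{BML} proved that
$R\in\Dan(\bk)$ exactly when the canonical class is trivial. They complete the
surface by a zigzag, using the work of Gizatullin and Bertin, and follow the
canonical divisor through a sequence of blow-ups. Daigle \cite{Dai} extended
their theorem to all fields of characteristic zero. He reduces to the complex
case by a descent theorem, which in turn depends on his study \cite{DaiLSC} of
the automorphisms and derivations of the rings in $\Dan(\bk)$. Singular
complete intersections were treated later by Kolhatkar \cite{Kol} and by Daigle
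and Kolhatkar \cite{DK}, again by means of completions. This suggests:

\begin{question}
\it Can the generators $X,Y,Z$ be obtained directly from two locally nilpotent
derivations, over the given field?
\end{question}

Section~2 shows that they can. A trivialization of the canonical sheaf gives a
bracket $\{\ ,\ \}$ on $R$. Take two derivations, with kernels $\bk[x]$ and
$\bk[y]$. Then $R\subset\bk(x)[t]$ with $\{x,t\}=1$, and we may arrange that
$y=a(x)t^m+\cdots$ has no term in $t^{m-1}$. Counting degrees gives
$\deg a<m$. Counting orders of vanishing shows that a pole of $t$ forces a zero
of $a$ of multiplicity at least $m/2$, and that a pole of order greater than
$1$ (relative to $x$) forces multiplicity at least $m$. So $z=(x-\lambda)t$
lies in $R$ for some $\lambda\in\bk$. The derivation $\{\,\cdot\,,z\}$ grades
$R$, and the equation is read off from the grading.

Sections 3 and 4 deduce Theorems 3.2 and 4.1 of \cite{Dai} in full, and hence
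this special case of the latter:
\begin{quote}\it
If $R$ is a localization of $\bk[X_1,\dots,X_n]$ and $K=\ML(R)$ is a field over
which $R$ has transcendence degree $2$, then $R\in\Dan(K)$.
\end{quote}
These proofs use nothing from the papers mentioned above. They rely only on
textbook facts about locally nilpotent derivations, curves, valuations and
differentials.

Several of the tools have a history. Degree functions of locally nilpotent
derivations, and passage to a homogeneous component, are standard devices going
back to Rentschler and Makar-Limanov (see \cite{Fre}). Lemma~\ref{kernel} is
known \cite[\S2]{Kol}, and we prove it by the argument used over $\mathbb C$ in
\cite[\S3]{BML}. Filtering by ad-nilpotent elements is familiar from the Weyl
algebra and its relatives \cite{Dix,BW}, and bounds for the valuation of a
Poisson bracket are studied systematically in \cite{HTWZ}. Over $\mathbb C$,
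the graded situation reached in our last step falls under the classification
of Flenner and Zaidenberg \cite{FZ}. What appears to be new is the
construction of $z$ from Lemmas \ref{upper} and \ref{lower}.

\begin{conventions}
Rings are commutative, and $\bk$ is always a field of characteristic zero.
``Affine'' means finitely generated; an affine $\bk$-algebra is smooth if and
only if it is regular. By a \textit{kernel} of $R$ we mean the kernel of a
nonzero locally nilpotent derivation of $R$. The valuation attached to a prime
element $\pi$ of a UFD is written $\ord_\pi$.
\end{conventions}

\section{Surfaces with a bracket}

\begin{definition}
A \textit{bracket} on a $\bk$-domain $R$ is an alternating map
$\{\ ,\ \}:R\times R\to R$ which is a $\bk$-derivation in each variable. It is
\textit{admissible} if the ideal $J$ generated by its values satisfies
$\dim_\bk R/J<\infty$.
\end{definition}

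A bracket extends uniquely to every localization of $R$. In Sections 3 and 4
we shall have $J=R$.

\begin{example}
On $\bk[x,y,z]$ with $xy=P(z)$, the rules $\{x,z\}=x$, $\{y,z\}=-y$,
$\{x,y\}=P'(z)$ define an admissible bracket. The element $t=z/x$ satisfies
$\{x,t\}=1$. If $P$ is monic of degree $m$, then
$y=P(xt)/x=x^{m-1}t^m+\cdots$.
\end{example}

\begin{theorem}\label{main}
Let $R$ be a normal affine $\bk$-domain of dimension $2$ with $\ML(R)=\bk$.
If $R$ has an admissible bracket, then $R\in\Dan(\bk)$.
\end{theorem}

Until the end of the proof, $R$ and its bracket are as in the theorem and
$F=\Frac R$.

\begin{facts}\label{facts}
Let $D\ne0$ be a locally nilpotent derivation of a domain $B$ containing
$\mathbb Q$, and let $A=\ker D$. Then (see \cite[Chapter~1]{Fre}):
\begin{enumerate}
\item[(a)] $A$ contains the units of $B$, and every element of $B$ algebraic
over $A$.
\item[(b)] There is $z\in B$ with $0\neq Dz\in A$. For every such $z$, the ring
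$B[1/Dz]$ is the polynomial ring $A[1/Dz][z]$.
\end{enumerate}
In particular the kernels of $R$ have transcendence degree $1$ over $\bk$.
Also, $\bk$ is algebraically closed in $F$, by (a) and normality.
\end{facts}

\begin{lemma}\label{kernel}
Every kernel $A$ of $R$ has the form $\bk[x]$.
\end{lemma}

\begin{proof}
As $\ML(R)=\bk$, some kernel $A'$ does not contain $A$. Put $K=\Frac A'$.
By \ref{facts}, $A$ lies in a polynomial ring $K[s]$ but not in $K$. Let
$\Gamma$ be the smooth projective curve over $\bk$ with function field
$\Frac A$; it is geometrically integral. The inclusion $A\subset K[s]$ gives a
nonconstant, hence surjective, morphism $\mathbb P^1_K\to\Gamma_K$. So $\Gamma$
has genus $0$, and the only point of $\Gamma_K$ where an element of $A$ can have
a pole is the image of $\infty$, which is $K$-rational. Thus the poles on
$\Gamma$ of the elements of $A$ consist of one point, of degree $1$. It follows
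that $\Frac A=\bk(x)$ for some $x$ with $A\subseteq\bk[x]$. Now $x$ is integral
over $A$, so it lies in $R$, and then in $A$ by \ref{facts}(a).
\end{proof}

\begin{lemma}\label{coord}
If $\bk[x]$ is a kernel of $R$, there is $t\in F$ such that
$R\subset\bk(x)[t]$ and
$$
\{f,g\}=\frac{\partial f}{\partial x}\frac{\partial g}{\partial t}
-\frac{\partial f}{\partial t}\frac{\partial g}{\partial x}
\qquad\text{for all $f,g\in F$.}
$$
In particular $\{x,\cdot\,\}=\partial/\partial t$ is a locally nilpotent
derivation of $R$ with kernel $\bk[x]$.
\end{lemma}

\begin{proof}
By \ref{facts}(b), inverting $\bk[x]\setminus\{0\}$ in $R$ gives a polynomial
ring $\bk(x)[t]$. By the chain rule, $\{f,g\}$ is $\{x,t\}$ times the displayed
Jacobian. So $\{x,t\}$ divides, in $\bk(x)[t]$, every element of $J$.
Admissibility gives $J\cap\bk[x]\ne0$, hence $\{x,t\}\in\bk(x)^*$. Replace $t$
by $t/\{x,t\}$.
\end{proof}

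\begin{notation}
Choose kernels $\bk[x]$ and $\bk[y]$ with $x\notin\bk[y]$. By \ref{facts}(a),
$x$ and $y$ are algebraically independent. Lemma~\ref{coord} gives $t,s\in F$
with
$$
R\subset\bk(x)[t],\quad \{x,t\}=1,\qquad R\subset\bk(y)[s],\quad\{y,s\}=1.
$$
Put $D=\{x,\cdot\,\}$. Write $y=\Phi(t)$, where $\Phi\in\bk(x)[T]$ has degree
$m\ge1$ and leading coefficient $a$. Then
$$
a=D^my/m!\in\bk[x].
$$
After adding an element of $\bk(x)$ to $t$, we may assume that
\textit{the coefficient of $T^{m-1}$ in $\Phi$ is zero.}
\end{notation}

Both estimates for $a$ come from computing $D^jy$ in the other polynomial ring,
$\bk(y)[s]$. The first is made at $s=\infty$ and the second at a finite place.

\begin{lemma}\label{upper}
$\deg_x a<m$.
\end{lemma}

\begin{proof}
Let $n=\deg_s x\ge1$. In the coordinates $y,s$ we have
$D=\frac{\partial x}{\partial y}\frac{\partial}{\partial s}
-\frac{\partial x}{\partial s}\frac{\partial}{\partial y}$,
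so $D$ raises $\deg_s$ by at most $n-1$. As $\deg_sy=0$, we get
$n\deg_xa=\deg_sD^my\le m(n-1)$.
\end{proof}

Let $t_1,\dots,t_m$ be the roots of $\Phi(T)-y$ in an algebraic closure
$\bar F$ of $F$. This polynomial is irreducible over $\bk(x,y)$, so the $t_j$
are the conjugates of $t$ over that field. If $m\ge2$, their sum is zero.

\begin{lemma}\label{lower}
Suppose that $m\ge2$. Let $p\in\bk[x]$ be irreducible, let $e=\ord_pa$, and let
$v:\bar F^*\to\mathbb Q$ be a valuation extending the valuation $\ord_p$ of
$\bk(x,y)$. Then $v(t_j)\ge-\lfloor 2e/m\rfloor$ for all $j$.
\end{lemma}

\begin{proof}
Put $\rho=-\min_jv(t_j)$. We must show that $\lceil\rho\rceil\le 2e/m$.

Call $t_i$ and $t_j$ equivalent if $v(t_i-t_j)>-\rho$. The roots of value
$-\rho$ make up at least two equivalence classes. Indeed, if they formed a
single class, with $l$ members including $t_i$, then
$lt_i=lt_i-\sum_jt_j$ would have value greater than $-\rho$. So one of these
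classes has $l\le m/2$ members. Composing $v$ with an automorphism of $\bar F$
over $\bk(x,y)$, which permutes the $t_j$, we may assume that this class
contains $t$. Thus $v(t)=-\rho$, exactly $l$ of the differences $t-t_j$ have
value greater than $-\rho$, and the other $m-l$ have value $-\rho$. By Taylor's
formula,
$$
\sum_{j=1}^m\frac{D^jy}{j!}\,U^j=\Phi(t+U)-y=a\prod_{j=1}^m(U+t-t_j).
$$
When the coefficient of $U^l$ on the right is expanded, exactly one of its
terms has the least value. Hence
\begin{equation}\label{exact}
v(D^ly)=e-(m-l)\rho,\qquad\text{and also}\qquad v(D^my)=e.
\end{equation}

Next, $v$ is trivial on $\bk(y)$ and takes the value $1$ on the polynomial
$p(x)\in\bk(y)[s]$. So its restriction to $F=\bk(y)(s)$ is
$\frac1\mu\ord_\pi$, where $\pi\in\bk(y)[s]$ is irreducible and
$p(x)=\pi^\mu g$ with $\mu\geq1$ and $\pi\nmid g$. We have
$$
p'(x)\,D=\{\pi^\mu g,\cdot\,\}=\pi^{\mu-1}\Delta,
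\qquad\text{where }\Delta=\mu g\{\pi,\cdot\,\}+\pi\{g,\cdot\,\}.
$$
Since $\{\pi,\pi\}=0$, the derivation $\Delta$ of $\bk(y)[s]$ preserves the
ideal $(\pi)$, so it does not lower $v$. As $v(p'(x))=0$, each application of
$D$ raises $v$ by at least $\varepsilon=1-1/\mu$. Therefore
$v(D^jy)\ge j\varepsilon$ for all $j$.

Comparing with \eqref{exact}, we find that
$$
e\ge j\varepsilon+(m-j)\rho
$$
holds for $j=l$ and for $j=m$. The right side is an affine function of $j$, so
the inequality also holds for the intermediate value $j=m/2$. That is,
$2e/m\ge\rho+1-1/\mu$. Finally $\rho=-v(t)\in\frac1\mu\mathbb Z$ because
$t\in F$, and so $\rho+1-1/\mu\ge\lceil\rho\rceil$.
\end{proof}

\begin{corollary}\label{euler}
There is $\lambda\in\bk$ such that $(x-\lambda)t\in R$.
\end{corollary}

\begin{proof}
If $m=1$, then $a\in\bk^*$ by Lemma~\ref{upper}, and $t=y/a\in R$. Let $m\ge2$,
and put
$$
h=\prod_p p^{\lfloor 2\ord_p(a)/m\rfloor},
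$$
where $p$ runs over the monic irreducible elements of $\bk[x]$. By
Lemma~\ref{upper}, $\deg h\le 2\deg(a)/m<2$. So $h$ divides $x-\lambda$ for
some $\lambda\in\bk$. The monic polynomial
$$
\prod_{j=1}^m\bigl(T-(x-\lambda)t_j\bigr)
=\frac{(x-\lambda)^m}{a}\Bigl(\Phi\Bigl(\frac{T}{x-\lambda}\Bigr)-y\Bigr)
$$
has coefficients in $\bk(x)[y]$. By Lemma~\ref{lower} they have $\ord_p\ge0$
for every $p$, so they lie in $\bk[x,y]$. Thus $(x-\lambda)t\in F$ is integral
over $R$, which is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Replacing $x$ by $x-\lambda$ changes neither $D$ nor $\deg a$, so we may assume
that $z=xt\in R$. Then $Dz=x$, and \ref{facts}(b) gives
\begin{equation}\label{chart1}
R\subset\bk[x^{\pm1},z].
\end{equation}
Grade $\bk(z)[x^{\pm1}]$ by the exponent of $x$. As $\{x,z\}=x$, the bracket is
homogeneous of degree $0$, and $\{\,\cdot\,,z\}$ acts as multiplication by $i$
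in degree $i$. This derivation preserves $R$, so $R$ is a graded subring.

The coefficient of $z^m$ in $y$ is $a(x)x^{-m}$. By Lemma~\ref{upper}, the
lowest homogeneous component $w\in R$ of $y$ therefore has degree $-N<0$. Put
$E=\{w,\cdot\,\}$. If $f\in R$ is homogeneous of degree $i$, then $E^rf$ is the
component of degree $i-rN$ of $\{y,\cdot\,\}^rf$, which vanishes for large $r$.
So $E$ is locally nilpotent on $R$. Its kernel $A\subset R$ is graded, and
$0\ne Ez=-Nw\in A$. By \ref{facts}(b),
$$
R[1/w]=C[z],\qquad\text{where } C=A[1/w].
$$
This ring contains the element $x^{N-1}w$ of degree $-1$, and $z$ has degree
$0$. So $C$ contains a nonzero homogeneous element $u$ of degree $-1$. If
$c\in C$ is homogeneous of degree $i$, then $cu^i$ is an element of $\bk(z)$
killed by $E$, so $cu^i\in\bk$. In particular $u^N\in\bk w$, whence $u\in R$ by
normality; and
\begin{equation}\label{chart2}
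R\subset\bk[u^{\pm1},z].
\end{equation}

By \eqref{chart1} and \eqref{chart2}, a homogeneous element of $R$ of degree
$i$ lies both in $x^i\bk[z]$ and in $u^{-i}\bk[z]$. Hence $R=\bk[x,u,z]$ and
$xu=P(z)$ for some nonzero $P\in\bk[Z]$. This $P$ is not constant, since the
units of $R$ lie in $\ML(R)=\bk$. We obtain a surjection
$\bk[X,Y,Z]/(XY-P(Z))\to R$ of two-dimensional affine domains, and such a
surjection is an isomorphism.
\end{proof}

\section{On a theorem of Daigle}

\begin{definition}
An affine $\bk$-domain of dimension $q$ is a \textit{complete intersection over
$\bk$} if, for some $r\geq 0$, it has a presentation with $r+q$ generators and
$r$ relations.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.2]{Dai}}]\label{smooth}
For a smooth two-dimensional affine $\bk$-domain $R$ with $\ML(R)=\bk$, each of
the following conditions implies the others:
\begin{enumerate}
\item[(a)] $R\in\Dan(\bk)$;
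\item[(b)] the $\bk$-algebra $R$ can be generated by three elements;
\item[(c)] $R$ is a complete intersection over $\bk$;
\item[(d)] $\bigwedge^2\Omega_{R/\bk}\cong R$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{det}
Let $B$ be a domain and let $B^r\to M\to M'\to0$ be exact, with $M$ and $M'$
projective of finite ranks $r+q$ and $q$. The kernel of $M\to M'$ is projective
of rank $r$ and has $r$ generators, so it is free. Hence $M\cong B^r\oplus M'$
and $\bigwedge^qM'\cong\bigwedge^{r+q}M$.

If $B$ is a smooth complete intersection of dimension $q$, this applies to the
Jacobian presentation $B^r\to B^{r+q}\to\Omega_{B/\bk}\to0$, and gives the
familiar isomorphism $\bigwedge^q\Omega_{B/\bk}\cong B$. The same isomorphism
holds when $B$ is a smooth affine UFD, because invertible modules over a UFD
are free.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Clearly (a) implies (b). A height one prime of $\bk[X,Y,Z]$ is principal, so
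(b) implies (c). By Remark~\ref{det}, (c) implies (d). Assume (d), let $\omega$
be a basis of $\bigwedge^2\Omega_{R/\bk}$, and define a bracket by
$$
df\wedge dg=\{f,g\}\,\omega .
$$
The forms $df\wedge dg$ generate $\bigwedge^2\Omega_{R/\bk}$, so the values of
the bracket generate the unit ideal. Being smooth, $R$ is normal, and
Theorem~\ref{main} gives (a).
\end{proof}

\begin{remark}
Theorem~\ref{main} also applies to a singular complete intersection surface
$R=\bk[X_1,\dots,X_{r+2}]/(G_1,\dots,G_r)$ which is a normal domain with
$\ML(R)=\bk$. Take for $\{f,g\}$ the Jacobian determinant of
$(G_1,\dots,G_r,f,g)$. Then $J$ defines the singular locus, which is finite, so
$R\in\Dan(\bk)$. Kolhatkar \cite[\S5]{Kol} showed that normality is automatic
here; granting this, one recovers the classification of complete intersections
in \cite{DK}.
\end{remark}

\section{Localizations of smooth algebras}

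By Remark~\ref{det}, the next statement applies whenever the smooth affine
domain $B$ is a UFD or a complete intersection. It therefore contains
\cite[Theorem 4.1]{Dai}, as well as the statement on polynomial rings displayed
in the introduction.

\begin{theorem}\label{local}
Let $B$ be a smooth affine $\bk$-domain of dimension $q$ with
$\bigwedge^q\Omega_{B/\bk}\cong B$, and let $R=S^{-1}B$ be a localization of
$B$. Assume that $K=\ML(R)$ is a field and that $\trdeg_KR=2$. Then
$R\in\Dan(K)$.
\end{theorem}

\begin{proof}
By \ref{facts}(a), $K$ contains the units of $R$, hence $\bk$ and $S$. So
$R=K[B]$ is an affine $K$-domain of dimension $2$. It is regular, being a
localization of $B$, and so it is smooth over $K$. In the exact sequence
$$
R\otimes_K\Omega_{K/\bk}\to\Omega_{R/\bk}\to\Omega_{R/K}\to0,
$$
the first module is free of rank $\trdeg_\bk K=q-2$, and the other two are
projective of ranks $q$ and $2$. Remark~\ref{det} gives
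$$
\textstyle\bigwedge^2\Omega_{R/K}\cong\bigwedge^q\Omega_{R/\bk}
\cong S^{-1}\bigwedge^q\Omega_{B/\bk}\cong R .
$$
Now apply Theorem~\ref{smooth} over the field $K$.
\end{proof}

\end{document}
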